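\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dalg}{\partial_{\mathrm{alg}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Real rank boundaries of binary forms]{An elementary determination of the real rank boundaries of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the theorem of Brambilla and Staglian\`o on the real rank
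boundaries of binary forms of degrees seven and eight. The same proof identifies all the components
of these boundaries in every degree.
\end{abstract}

\maketitle

\section{Introduction}

Writing a form as a linear combination of few powers of linear forms is a problem that goes back to
Sylvester, and is the symmetric case of tensor decomposition; see \cite{IK,Landsberg}.
The least number of powers needed is the rank of the form.

Over the real numbers several ranks can be typical, that is, taken on a nonempty Euclidean open set.
For binary forms of degree $d$ the typical ranks are the integers $r$ with $d/2<r\le d$, by
Blekherman \cite{Blekherman}. One would like to know the hypersurfaces along which the rank
passes from one typical value to another.

For the largest rank the answer is the discriminant, by Comon and Ottaviani \cite{CO} and Causa and
Re \cite{CR}. For the smallest typical rank it was found by Lee and Sturmfels \cite{LS}, in terms of
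dual varieties of coincident root loci. Brambilla and Staglian\`o
\cite[Theorems 4.1 and 5.1]{BS18} then determined all the boundaries for $d=7$ and $d=8$.
Their proof starts from the two extreme cases. It examines, stratum by stratum, how a space of
apolar operators can meet the iterated singular loci of the discriminant, and it shows that the
surviving candidates occur by means of five examples checked by quantifier elimination.
In \cite{BS21} they proved that in any degree each boundary is a union of duals of coincident
root loci, through a study of pullbacks of higher associated varieties.

Here we prove the theorem of \cite{BS18} without any of these results, from two observations.
First, if a minimal apolar operator of $f$ has only real roots, and more than $d-r$ distinct ones,
then moving the roots shows that all forms near $f$ have real border rank at most $r$.
This single use of the implicit function theorem replaces the analysis of strata.
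Second, every remaining candidate is reached by an explicit combination of $d-r$ real powers and two
conjugate powers. For such a form, apolarity prescribes the values of a rational function at roots
of unity, and an elementary inequality decides when these values can be attained.
This replaces the computer. Neither observation depends on the degree, so we obtain the exact list
of components for all $d$. We are not aware of an earlier proof that all the components in
this list occur in every degree.

Some ingredients have precedents. The link with dual varieties is due to Lee and Sturmfels.
The first observation is a Terracini-type computation, close in spirit to the bounds on the number
of distinct roots at extreme points of hyperbolic slices \cite{RS}. Constructing forms with a
prescribed apolar ideal is the method of \cite{Blekherman,BS18}. Huang, Liu and Tang \cite{HLT}
place the roots of apolar operators on the unit circle, and move them by the implicit function
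theorem, to find the real rank of biharmonic forms.

Sections~\ref{secCRL} and~\ref{secRank} set up the notation and prove what we need on duality and
apolarity, including the first observation (Lemma~\ref{move}). Section~\ref{secMain} contains the
main result, Theorem~\ref{main}, and the second observation (Proposition~\ref{witness}).
In Section~\ref{sec78} we read off the cases $d=7$ and $d=8$.

\section{Coincident root loci}\label{secCRL}

Fix $d\ge3$. For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $d$, the
\emph{coincident root locus} $\Delta_\lambda\subset\PP(\CC[u,v]_d)$ is the irreducible variety of all
products $\ell_1^{\lambda_1}\cdots\ell_m^{\lambda_m}$ of nonzero linear forms.

Let $\CC[u,v]$ act on $\CC[x,y]$ by $u=\partial_x$, $v=\partial_y$, and write $g\cdot f$ for the
action. In degree $d$ it is a perfect pairing. For a nonzero $g$ of degree $s\le d$, the space
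\[
K(g)=\{f\in\CC[x,y]_d: g\cdot f=0\}
\]
is the orthogonal of $g\,\CC[u,v]_{d-s}$. Hence it has dimension $s$ and depends continuously on $g$.
The same holds over $\RR$.

The \emph{dual variety} $(\Delta_\lambda)^\vee\subset\PP(\CC[x,y]_d)=\PP^d$ is the closure of the set
of hyperplanes tangent to $\Delta_\lambda$ at smooth points. Like the dual of any irreducible
projective variety, it is irreducible and different from $\PP^d$ \cite[Chapter~1]{GKZ}.
We need only the following half of \cite[Corollary~2.3]{LS}.

\begin{proposition}\label{dual}
If $f\neq0$ is annihilated by an operator $g=\ell_1^{\lambda_1-1}\cdots\ell_m^{\lambda_m-1}\ne0$,
then $f\in(\Delta_\lambda)^\vee$.
\end{proposition}

\begin{proof}
For general $\ell_i$, the Leibniz rule shows that the tangent space to $\Delta_\lambda$ at
$\prod\ell_i^{\lambda_i}$ consists of multiples of $g$. So $\PP(K(g))\subset(\Delta_\lambda)^\vee$.
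By continuity of $K(g)$, this holds for all $\ell_i$.
\end{proof}

\section{Real rank of binary forms}\label{secRank}

\subsection{Typical ranks and their boundaries}
Let $R=\RR[x,y]$ and $D=\RR[u,v]$. The \emph{rank} of $f\in R_d$ is the least $r$ such that $f$ is a
real linear combination of $r$ powers $l^d$ with $l\in R_1$. Let $\Sigma_r\subset R_d$ be the set of
forms of rank at most $r$, and let $\cR_{d,r}$ be the interior of $\Sigma_r\setminus\Sigma_{r-1}$.
Closures, interiors and boundaries are Euclidean unless stated otherwise. As in \cite{LS,BS18},
the \emph{real rank boundary} $\dalg(\cR_{d,r})$ is the Zariski closure in $\PP^d$ of
\[
\partial C_r=C_r\setminus\inte C_r,\qquad\text{where } C_r=\overline{\cR_{d,r}} .
\]

\subsection{Apolarity}
For $P=(a,b)\in\CC^2\setminus\{0\}$ put $l_P=ax+by$. If $g$ has degree $s\le d$, then
\begin{equation}\label{action}
g\cdot l_P^d=\frac{d!}{(d-s)!}\;g(P)\;l_P^{d-s}.
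\end{equation}
By the Vandermonde determinant, the $n$-th powers of at most $n+1$ pairwise non-proportional linear
forms are independent. Thus, if $g$ has $s$ distinct roots $P_1,\dots,P_s$, then $K(g)$ is spanned
by the $l_{P_i}^d$. This is Sylvester's apolarity lemma.

We call $g\in D$ \emph{split} if it is a nonzero product of real linear forms, repetitions being
allowed. For $1\le r\le d$ and a partition $\mu=(\mu_1,\dots,\mu_m)$ of $r$, put
\begin{align*}
X_r&=\{f\in R_d: g\cdot f=0\text{ for some split }g\in D_r\},\\
X_\mu&=\{f\in R_d: (\ell_1^{\mu_1}\cdots\ell_m^{\mu_m})\cdot f=0
\text{ for some nonzero }\ell_1,\dots,\ell_m\in D_1\}.
\end{align*}
These sets are closed, since each linear factor can be taken in a compact circle in $D_1$.
We have $\Sigma_r\subset X_r$ by \eqref{action}. Conversely, a split $g\in D_r$ is a limit of split
operators with simple roots, whose real kernels lie in $\Sigma_r$. Hence
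$X_r=\overline{\Sigma_r}$ is the set of forms of real border rank at most $r$
(compare \cite[Section~2]{HLT}). Note that $X_d=R_d$, because $u^{d-1}\cdot f\in R_1$ is
annihilated by some nonzero $\ell\in D_1$.

\begin{lemma}\label{move}
Let $r\le d$. Suppose that $f\in R_d$ is annihilated by a split operator $g$ of degree $s\le r$,
but by no proper divisor of $g$. If $g$ has more than $d-r$ distinct roots, then $f\in\inte X_r$.
If moreover $s=r$ and the roots of $g$ are simple, then $f\in\inte\Sigma_r$.
\end{lemma}

\begin{proof}
Write $g=\prod_{i=1}^k\ell_i^{\mu_i}$, where the $\ell_i$ vanish at pairwise non-proportional
$P_i\in\RR^2$, and choose $\ell\in D_1$ vanishing at no $P_i$. For $t\in\RR^k$ and $f'\in R_d$ put
\[
g_t=\ell^{\,r-s}\prod_{i=1}^k(\ell_i+t_i\ell)^{\mu_i},\qquad \Phi(t,f')=g_t\cdot f'\in R_{d-r}.
\]
Then $\Phi(0,f)=0$. The form $(g/\ell_i)\cdot f$ is nonzero and annihilated by $\ell_i$, so it is a
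nonzero multiple of $l_{P_i}^{d-s+1}$. By \eqref{action},
\[
\frac{\partial\Phi}{\partial t_i}(0,f)=\mu_i\,\ell^{\,r-s+1}\cdot\bigl((g/\ell_i)\cdot f\bigr)
\]
is a nonzero multiple of $l_{P_i}^{d-r}$. As $k>d-r$, these derivatives span $R_{d-r}$.
By the implicit function theorem, every $f'$ near $f$ is annihilated by some $g_t$ with $t$ small.
This operator is split, and it has simple roots if $s=r$ and $g$ has simple roots.
\end{proof}

\begin{corollary}\label{regular}
Let $d/2<r\le d$. Then $X_r=\overline{\inte\Sigma_r}$ and $C_r=\overline{X_r\setminus X_{r-1}}$.
If $r-1\le d/2$, then $C_r=X_r$.
\end{corollary}

\begin{proof}
The sums $\sum_{i=1}^rc_il_{P_i}^d$ with pairwise non-proportional real $P_i$ and all $c_i\neq0$ are
dense in $X_r$. They lie in $\inte\Sigma_r$ by Lemma~\ref{move}, applied to the operator with roots
$P_1,\dots,P_r$, since $r>d-r$. This is the first equality.

The open set $\cR_{d,r}$ misses $\Sigma_{r-1}$, hence also its closure $X_{r-1}$. Therefore
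$\cR_{d,r}=(\inte\Sigma_r)\setminus X_{r-1}$, and this is dense in $X_r\setminus X_{r-1}$.
Finally, if $r-1\le d/2$, the semi-algebraic set $\Sigma_{r-1}$ has dimension at most
$2(r-1)<\dim R_d$. So $X_{r-1}$ is nowhere dense, and $C_r=X_r$.
\end{proof}

\section{Real rank boundaries of degree $d$ binary forms}\label{secMain}

For $d/2<r<d$, let
\[
H_r=\bigcup_\lambda\,(\Delta_\lambda)^\vee,
\]
where $\lambda$ runs over the partitions of $d$ into exactly $d-r$ parts, all at least $2$.
For all other $r$, let $H_r=\emptyset$. Our main result is the following.

\begin{theorem}\label{main}
For $d\ge3$ and $d/2<r\le d$ we have
\[
\dalg(\cR_{d,r})=H_{r-1}\cup H_r ,
\]
and each dual variety appearing here is a hypersurface.
\end{theorem}

\begin{remark}\label{shift}
Subtracting $1$ from each part identifies the partitions $\lambda$ occurring in $H_r$ with the
partitions $\mu$ of $r$ into $d-r$ parts. By Proposition~\ref{dual}, $X_\mu$ lies in the affine cone
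over the corresponding $(\Delta_\lambda)^\vee$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the two inclusions in turn.

\medskip\noindent
\emph{There are no other components.}
\medskip

Let $d/2<r<d$ and $m=d-r$. Take a nonzero $f\in\partial X_r$ and a split annihilator of $f$ of least
degree. By Lemma~\ref{move} it has at most $m$ distinct roots. Multiplying it by a power of one of
its factors, we get a split annihilator of degree $r$ with at most $m$ distinct roots.
Since $r\ge m$, this can be written as $\ell_1^{\mu_1}\cdots\ell_m^{\mu_m}$ with all $\mu_i\ge1$,
the $\ell_i$ being not necessarily distinct. Hence
\begin{equation}\label{upper}
\partial X_r\subset\bigcup_\mu X_\mu\qquad(\mu\text{ a partition of $r$ into $d-r$ parts}).
\end{equation}
By Remark~\ref{shift}, $\partial X_r$ lies in the cone over $H_r$, while $\partial X_d=\emptyset$.
Now let $d/2<r\le d$. Corollary~\ref{regular} gives
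$\partial C_r\subset\partial X_r\cup\partial X_{r-1}$, and $\partial C_r=\partial X_r$ if
$r-1\le d/2$. Thus $\dalg(\cR_{d,r})\subset H_{r-1}\cup H_r$.

\medskip\noindent
\emph{All the components occur.}
\medskip

Let $d/2<r<d$ and $m=d-r$, and let $\lambda$ and $\mu$ correspond as in Remark~\ref{shift}.
We must show that $(\Delta_\lambda)^\vee$ is a hypersurface contained in both
$\dalg(\cR_{d,r})$ and $\dalg(\cR_{d,r+1})$.

Proposition~\ref{witness} below provides a form $f_0\in\partial X_r$ whose split annihilator $h$ of
degree $r$ is unique up to a scalar, and has $m$ distinct roots with multiplicities
$\mu_1,\dots,\mu_m$. By uniqueness, $f_0\notin X_\nu$ for every other partition $\nu$ of $r$ into $m$
parts. Also $f_0\notin X_{r-1}$, since a split annihilator $g$ of degree $r-1$ would give the two
annihilators $ug$ and $vg$. So no proper divisor of $h$ annihilates $f_0$, and
$f_0\in\inte X_{r+1}$ by Lemma~\ref{move}.

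Choose an open ball $B\subset X_{r+1}$ around $f_0$ that misses $X_{r-1}$ and all these $X_\nu$,
and put $Y=B\cap\partial X_r$. Then $Y\subset X_\mu$ by \eqref{upper}. By Corollary~\ref{regular},
$B\cap C_r=B\cap X_r$ and $B\cap C_{r+1}=B\setminus\inte X_r$. As $X_r$ is the closure of its
interior, it follows that
\[
Y=B\cap\partial C_r=B\cap\partial C_{r+1},
\]
and that $B\setminus Y$ is the disjoint union of the nonempty open sets $B\cap\inte X_r$ and
$B\setminus X_r$. A real algebraic set of codimension at least two cannot disconnect a ball, so the
Zariski closure of $Y$ in $\PP^d$ has codimension at most one. This closure lies in the irreducible
variety $(\Delta_\lambda)^\vee\neq\PP^d$. Hence it equals $(\Delta_\lambda)^\vee$, which is
therefore a hypersurface.
\end{proof}

It remains to construct $f_0$.

\begin{proposition}\label{witness}
Let $d/2<r<d$, and let $\mu$ be a partition of $r$ into $m=d-r$ parts. There are a split $h\in D_r$,
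with $m$ distinct roots of multiplicities $\mu_1,\dots,\mu_m$, and a continuous family
$f_\varepsilon\in R_d$, $\varepsilon\ge0$, with the following property:
a split $g\in D_r$ annihilates $f_\varepsilon$ if and only if $\varepsilon=0$ and $g$ is proportional
to $h$. In particular $f_0\in\partial X_r$.
\end{proposition}

\begin{proof}
On $\PP^1$ we use the coordinate $z=(u+iv)/(u-iv)$. The real points form the circle $|z|=1$, and the
vectors $P_0=(1,i)$ and $P_\infty=(1,-i)$ represent $z=0$ and $z=\infty$.
Let $U$ be the set of $m$-th roots of unity, and let $P_\eta\in\RR^2$ represent $\eta\in U$.
We abbreviate $l_{P_p}$ to $l_p$. Fix a transcendental number $\sigma$ with $|\sigma|=1$, and put
\[
\Xi=\begin{cases}
\{-\omega:\omega^m=1\}&\text{if $m$ is odd},\\
\{\sigma\omega,\ \sigma^{-1}\omega:\omega^n=1\}&\text{if $m=2n$}.
\end{cases}
\]
This is a set of $m$ points of the unit circle, disjoint from $U$. Let $h\in D_r$ have these points
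as its roots, with multiplicities $\mu_1,\dots,\mu_m$ in any order.

\medskip\noindent
\emph{The forms $f_\varepsilon$.}
\medskip

Any $m+1$ of the $m+2$ powers $l_p^m$, $p\in U\cup\{0,\infty\}$, form a basis of $\CC[x,y]_m$.
So there is a relation
\begin{equation}\label{relation}
\sum_{\eta\in U}w_\eta l_\eta^m+w_0l_0^m+w_\infty l_\infty^m=0,
\end{equation}
unique up to a scalar, and all its coefficients are nonzero. By uniqueness we can scale it to be
invariant under conjugation, so that $w_\eta\in\RR$ and $w_\infty=\overline{w_0}$. Define the real form
\[
f_\varepsilon=\sum_{\eta\in U}\frac{w_\eta}{h(P_\eta)}\,l_\eta^d
+(1+\varepsilon)\Bigl(\frac{w_0}{h(P_0)}\,l_0^d+\frac{w_\infty}{h(P_\infty)}\,l_\infty^d\Bigr).
\]
For $g\in D_r$, view $\rho=g/h$ as a rational function of $z$. By \eqref{action} and the uniqueness
of \eqref{relation}, $g\cdot f_\varepsilon=0$ if and only if
\[
\rho(\eta)=(1+\varepsilon)\rho(0)=(1+\varepsilon)\rho(\infty)\qquad\text{for all }\eta\in U .
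\]
In particular $h\cdot f_0=0$.

Conversely, suppose that $g$ is split and $g\cdot f_\varepsilon=0$. List the roots
$\zeta_1,\dots,\zeta_r$ of $g$ and $\xi_1,\dots,\xi_r$ of $h$ with multiplicity. They all have modulus
one, and $\rho=\rho(\infty)\prod_j(z-\zeta_j)/(z-\xi_j)$ with $\rho(\infty)\ne0$. Therefore
\begin{equation}\label{values}
\prod_{j=1}^r\frac{\eta-\zeta_j}{\eta-\xi_j}=1+\varepsilon\qquad\text{for all }\eta\in U .
\end{equation}
We show that $\varepsilon=0$, that every $\zeta_j$ lies in $\Xi$, and that the multiplicities of $g$
and $h$ agree.

\medskip\noindent
\emph{The case of odd $m$.}
\medskip

Multiply the absolute values of \eqref{values} over $\eta\in U$. Since $\xi_j^m=-1$, we get
\[
(1+\varepsilon)^m=\prod_{j=1}^r\frac{|\zeta_j^m-1|}{2}\le1 .
\]
So $\varepsilon=0$ and $\zeta_j^m=-1$, that is, $\zeta_j\in\Xi$ for all $j$. Now \eqref{values} reads
$\prod_{\omega\in U}(\eta+\omega)^{e_\omega}=1$, where $e_\omega$ is the order of $\rho$ at $-\omega$.
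We have $\prod_{\omega\in U}(\eta+\omega)=\eta^m+1=2$, and the factor with $\omega=\eta$ is $2\eta$.
The other factors are algebraic integers with product $\eta^{-1}$, hence units.
So $2^{e_\eta}$ is a unit, and $e_\eta=0$ for every $\eta\in U$.

\medskip\noindent
\emph{The case $m=2n$.}
\medskip

Multiply the absolute values of \eqref{values} over the $\eta$ with $\eta^n=1$, and separately over
those with $\eta^n=-1$. Since $\xi_j^n\in\{\sigma^n,\sigma^{-n}\}$, we get the two identities
\[
(1+\varepsilon)^{m/r}\,|\sigma^n\mp1|^2=\Bigl(\prod_{j=1}^r|\zeta_j^n\mp1|^2\Bigr)^{1/r}.
\]
Add them, and bound each geometric mean by the arithmetic mean. As $|t-1|^2+|t+1|^2=4$ for $|t|=1$,
the result is $4(1+\varepsilon)^{m/r}\le4$. So $\varepsilon=0$ and the means coincide, which forces
$|\zeta_j^n-1|=|\sigma^n-1|$ for all $j$. Thus $\zeta_j^n=\sigma^{\pm n}$, that is, $\zeta_j\in\Xi$.

Let $a_\omega$ and $b_\omega$ be the orders of $\rho$ at $\sigma\omega$ and $\sigma^{-1}\omega$.
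Then \eqref{values} says that, for every $\eta\in U$,
\[
\prod_{\omega^n=1}(\eta-T\omega)^{a_\omega}\,(\eta-T^{-1}\omega)^{b_\omega}=1
\]
at $T=\sigma$. As $\sigma$ is transcendental, this is an identity of rational functions of $T$.
Given $n$-th roots of unity $\omega$ and $\omega'$, choose $\eta\in U$ with $\eta^2=\omega\omega'$.
Taking the order at $T=\eta/\omega$ gives $a_\omega+b_{\omega'}=0$. So there is an integer $a$ with
$a_\omega=a$ and $b_\omega=-a$ for all $\omega$. Taking the order at $T=\infty$ gives $na=0$.

\medskip
In both cases $\varepsilon=0$ and $\rho$ is constant, as required.
\end{proof}

\section{Real rank boundaries of degree 7 and 8 binary forms}\label{sec78}

Listing the partitions of $7$ and of $8$ into at most three parts, all at least $2$, turns
Theorem~\ref{main} into \cite[Theorems 4.1 and 5.1]{BS18}.

\begin{corollary}[Brambilla--Staglian\`o]
In degree $7$ the real rank boundaries are the hypersurfaces
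\begin{align*}
\dalg(\cR_{7,4})&=(\Delta_{(3,2,2)})^\vee,\\
\dalg(\cR_{7,5})&=(\Delta_{(3,2,2)})^\vee\cup(\Delta_{(4,3)})^\vee\cup(\Delta_{(5,2)})^\vee,\\
\dalg(\cR_{7,6})&=(\Delta_{(4,3)})^\vee\cup(\Delta_{(5,2)})^\vee\cup(\Delta_{(7)})^\vee,\\
\dalg(\cR_{7,7})&=(\Delta_{(7)})^\vee,
\end{align*}
and in degree $8$ they are the hypersurfaces
\begin{align*}
\dalg(\cR_{8,5})&=(\Delta_{(3,3,2)})^\vee\cup(\Delta_{(4,2,2)})^\vee,\\
\dalg(\cR_{8,6})&=(\Delta_{(3,3,2)})^\vee\cup(\Delta_{(4,2,2)})^\vee\cup(\Delta_{(4,4)})^\vee
\cup(\Delta_{(5,3)})^\vee\cup(\Delta_{(6,2)})^\vee,\\
\dalg(\cR_{8,7})&=(\Delta_{(4,4)})^\vee\cup(\Delta_{(5,3)})^\vee\cup(\Delta_{(6,2)})^\vee
\cup(\Delta_{(8)})^\vee,\\
\dalg(\cR_{8,8})&=(\Delta_{(8)})^\vee.
\end{align*}
\end{corollary}

\begin{remark}
These degrees use Proposition~\ref{witness} only for $m\le3$, where the comparison of multiplicities
is immediate. For $m=1$ or $3$, the number $|\eta+\omega|$ is $2$ if $\omega=\eta$ and $1$ otherwise.
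For $m=2$ we have $b_1=-a_1$ because $\deg g=\deg h$, and \eqref{values} at $\eta=1$ becomes
$(-\sigma)^{a_1}=1$.
\end{remark}

\begin{example}
For $m=2$, relation \eqref{relation} is $x^2-y^2-\re(x+iy)^2=0$. Take a real transcendental number
$\tau$, put $\sigma=(1+i\tau)/(1-i\tau)$, and let $h=(v-\tau u)^a(v+\tau u)^b$ with $a,b\ge1$ and
$a+b=d-2$. Then
\[
f_\varepsilon=\frac{(-1)^a}{\tau^{d-2}}\,x^d-y^d
-(1+\varepsilon)\re\frac{(x+iy)^d}{(i-\tau)^a(i+\tau)^b}.
\]
The form $f_0$ lies on $(\Delta_{(a+1,b+1)})^\vee$ and on the boundary between the ranks $d-2$ and
$d-1$. For $(a,b)=(3,2)$, $(4,1)$, $(3,3)$, $(4,2)$, $(5,1)$, this one formula takes the place of
the five examples verified by computer in \cite{BS18}.
\end{example}

\end{document}
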